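\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
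\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bH}{\mathbf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\crys}{\mathrm{cr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\wt}{\widetilde}
\newcommand{\lr}{\longrightarrow}

\title{Singularities of ordinary deformation rings in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the normalization of an ordinary Barsotti--Tate deformation ring is Cohen--Macaulay and has normal special fiber. This holds for every split reductive group, every prime $p$, every $p$-adic field and every residual representation. For $\GL_n$ and $\GSp_{2g}$ the normalization is obtained by adjoining the characteristic polynomials of Frobenius, and the same operation makes the full ordinary ring Cohen--Macaulay. This extends Snowden's results on singularities from dimension two to all dimensions. The proof uses a Koszul complex to reduce to vector bundles on a Grothendieck--Springer resolution.
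\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $K$ be a finite extension of $\Q_p$, with absolute Galois group $G_K$. The lifts of a mod $p$ representation of $G_K$ are parameterized by a complete local ring $R^\square$, and conditions from $p$-adic Hodge theory define quotients of this ring \cite{Kis08,Kis09}. These quotients are the local input of modularity lifting theorems. They are constructed as closures of loci in the generic fiber, and the construction says little about their integral structure. The Cohen--Macaulay property is of special interest, since in the Taylor--Wiles--Kisin method it upgrades $R[1/p]=\mathbb T[1/p]$ to $R=\mathbb T$, see \cite{Sno18}.

The rings are formally smooth in the Fontaine--Laffaille range \cite{CHT08}, and they have local models for regular weights and generic tame types over unramified fields \cite{LLLM23}. Neither theory covers the Tate modules of ordinary abelian varieties when the mod $p$ cyclotomic character is unramified, as happens whenever $p=2$ or $\zeta_p\in K$. The difficulty is that the residual representation no longer determines the ordinary filtration.

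Snowden \cite{Sno18} treated the trivial two-dimensional representation for odd $p$. After adjoining an eigenvalue of Frobenius, he found equations for the ordinary ring of weights $0,1$, and showed that its components are normal, Cohen--Macaulay and not Gorenstein. In \cite[\S 1.3]{Sno18} he raised the problem of extending his results to ordinary representations of higher dimension. Two-dimensional rings of this kind have since been used in \cite{CG18,Bao26}, and Funck and Shotton \cite{FS24} applied his method to $\GL_3$ when $\ell\neq p$. For $\GSp_4$ over $\Q_p$, ordinary rings are studied in \cite[\S 7.3]{BCGP21} under a $p$-distinguished hypothesis, which excludes the difficulty above. We know of no analogue of Snowden's theorem at $\ell=p$ in dimension greater than two. In this paper we prove one in every dimension, with no hypothesis on the residual representation.

\subsection{Main result}\label{sec:main}
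Let $p$ be any prime and $d=[K:\Q_p]$. Let $I_K$ be the inertia group and $\epsilon$ the cyclotomic character. Let $E/\Q_p$ be a finite extension, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$.

Let $G$ be a split connected reductive group over $\cO$, and let $\mu$ be a minuscule cocharacter, so that its weights on $\fg=\operatorname{Lie}G$ lie in $\{-1,0,1\}$. Let $P=U\rtimes L$ be the parabolic subgroup in which $L$ is the centralizer of $\mu$ and $\fu=\operatorname{Lie}U$ has weight $1$. By the \emph{classical cases} we mean $G=\GL(V)$ and $G=\GSp(V)$, where $V=V_1\oplus V_0$ and $\mu$ has weight $i$ on $V_i\neq0$.

Fix a continuous homomorphism $\bar\rho:G_K\to G(\F)$, with framed deformation ring $R^\square$, and a continuous character $\psi:G_K\to\cO^\times$ such that $\psi^2|_{I_K}\neq1$. A lift of $\bar\rho$ over $\overline E$ is \emph{ordinary} if some conjugate of it takes values in $P$, and the projection of this conjugate to $L$ is the product of $\mu\circ\psi$ and an unramified homomorphism. We write $\phi\in L$ for the value of the latter on Frobenius. In the classical cases this means
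$$
\rho\sim\begin{pmatrix}\psi\otimes\mathrm{unr}(\phi_1)&*\\0&\mathrm{unr}(\phi_0)\end{pmatrix}.
$$
Let $R^\ord$ be the reduced $\cO$-flat quotient of $R^\square$ whose $\overline E$-points are the ordinary lifts. When $\psi=\epsilon$, let $R^\crys$ be the analogous quotient for the lifts that are ordinary and crystalline. This is the ordinary Barsotti--Tate deformation ring. Either ring may be zero.

\begin{theorem}[Theorem \ref{thm:crys}]
For all $G$, $\mu$, $K$ and $\bar\rho$, the normalization $\wt R^\crys$ of $R^\crys$ is Cohen--Macaulay, and $\wt R^\crys/\varpi$ is normal. Each local factor of $\wt R^\crys$ is either formally smooth over $\cO$ or not Gorenstein.
\end{theorem}

Let $R$ be $R^\ord$ or $R^\crys$. Each class function $h\in\cO[L]^L$ gives an element $h(\phi)$ of $R[1/p]$, and we denote by $R[\phi]$ the $R$-algebra generated by these elements. For $\GL(V)$ this amounts to adjoining the coefficients of the characteristic polynomials of $\phi_1$ and $\phi_0$.

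\begin{theorem}[Theorem \ref{thm:classical}]\label{thm:intro}
In the classical cases the following hold.
\begin{enumerate}
\item We have $\wt R^\crys=R^\crys[\phi]$.
\item For every $\psi$, the ring $R^\ord[\phi]$ is Cohen--Macaulay.
\item Suppose $G=\GL(V)$ or $p>2$. Then $R^\ord[\phi]/\varpi$ is reduced, and $R^\ord[\phi]$ is normal if $\psi|_{I_K}\neq\epsilon|_{I_K}$.
\item Suppose that $\bar\rho$ is trivial and $\psi|_{I_K}\equiv1\pmod\varpi$. Then $R^\ord[\phi]$ is local, and its canonical module is minimally generated by $h^0(G/P,\omega_{G/P}^{-d})$ elements. The same holds for $R^\crys[\phi]$ when $\psi=\epsilon$.
\end{enumerate}
\end{theorem}

The number in (4) is $2d+1$ for $\GL_2$, and it is $30$ for $\GSp_4$ over $\Q_2$.

The main geometric input is a vanishing theorem, which holds for all parabolic subgroups.

\begin{theorem}[Theorem \ref{thm:vanishing}]
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$, and let $P$ be a parabolic subgroup with Levi factor $L$. If $\lambda$ is dominant for $G$, then the vector bundle on $G\times^PP$ attached to the dual Weyl module $\nabla_L(\lambda)$ has no higher cohomology.
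\end{theorem}

\subsection{Proof idea}
As in \cite{Kis09,Sno18}, we use the projective $R^\square$-scheme $Z$ of lifts equipped with an ordinary filtration. The rings in the theorems turn out to be $\Gamma(Z,\cO_Z)$. By Grothendieck duality, applied as in \cite[\S 2.1]{Sno18}, this ring is Cohen--Macaulay once $\cO_Z$ and $\omega_Z$ have no higher cohomology.

Choose $m+1$ topological generators of $G_K$, one Frobenius element and $m$ elements of $I_K$. If we forget the relations between them, we obtain a smooth scheme $X$ over $G^{m+1}$, which is a group version of a Kempf collapsing \cite{Kem76}. With $S$ the completed local ring of $G^{m+1}$ at $\bar\rho$, we have a diagram
$$
\xymatrix{
Z\ar@{^(->}[r]\ar[d]&X_S\ar[r]\ar[d]&G\times^PP\ar[r]&G/P\\
\Spec R^\square\ar@{^(->}[r]&\Spec S.
}
$$
Tate's Euler characteristic formula shows that $Z$ is cut out in $X_S$ by a section of the bundle attached to $\fu^{\oplus(m-d)}$, and this section is regular. The Koszul complex then reduces everything to vector bundles on $G\times^PP$.

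The technique of embedding one Kempf resolution in a larger one, and controlling the Koszul complex by good filtrations, is taken from Luo \cite[\S 2.5]{Luo26}; see also \cite{Lor23} for good filtrations on collapsings. In \cite{Luo26} the exterior powers impose a lower bound on $p$. We avoid this by resolving them by symmetric powers.

The vanishing theorem is deduced from the work of van der Kallen and Mathieu on modules for a Borel subgroup. To identify $\Gamma(Z,\cO_Z)$ with $R[\phi]$ we also need generators for the spaces of sections. We obtain them from a Frobenius splitting and a calculation with matrix covariants.

\begin{remark}
\begin{enumerate}
\item For cotangent bundles of flag varieties, related vanishing and generation theorems are proved in \cite{Bro93,KLT99}, and for vector bundles in type $A$ over $\mathbb C$ in \cite{Kat23,Gra26}. We do not use these results.
\item Two further parts of Snowden's work are not extended here. We do not list explicit equations, and we treat the non-crystalline components of $R^\ord$ only together with the others. We also make no claim about cocharacters that are not minuscule.
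\end{enumerate}
\end{remark}

\section{Vector bundles on Grothendieck--Springer resolutions}
In this section, $k$ is an algebraically closed field of characteristic $p$ and $G$ is a connected reductive group over $k$. We follow the conventions of \cite{Jan03}. We fix $T\subset B$, and the roots of $B$ are negative. Parabolic subgroups contain $B$, their Levi factors contain $T$, and modules for a Levi factor are inflated to the parabolic. All modules are rational and of countable dimension. A group acts on its coordinate ring by conjugation unless we say otherwise.

\subsection{Good filtrations}
For a dominant weight $\lambda$, let $\nabla(\lambda)=\Ind_B^G\lambda$ and let $\Delta(\lambda)$ be the Weyl module. For a Levi subgroup $L$ we write $\nabla_L(\lambda)$. We call a module \emph{good} if it has an exhaustive increasing filtration with quotients of the form $\nabla(\lambda)$. The largest submodule of $M$ whose weights are all $\leq\lambda$ is denoted by $M^{\leq\lambda}$.

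\begin{lemma}\label{lem:good}
\begin{enumerate}
\item A module $M$ is good if and only if $H^1(G,M\otimes\nabla(\eta))=0$ for all dominant $\eta$. In that case $\Ext^i_G(N,M)=0$ for $i>0$ and all finite dimensional $N$ with a Weyl filtration.
\item The module $k[G]$ is good. Goodness is preserved by tensor products, direct summands, increasing unions and restriction to Levi subgroups.
\item A good module $M$ has a filtration, functorial in $M$, with quotients $\nabla(\eta)\otimes\Hom_G(\Delta(\eta),M)$, taken in an order that refines $\leq$. The submodule $M^{\leq\lambda}$ has such a filtration, with the same quotients for $\eta\leq\lambda$ and no others. The functor $M\mapsto M^{\leq\lambda}$ is exact on good modules.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[II.4 and II.A]{Jan03} and \cite{Mat90}.
\end{proof}

We use (3) as follows. Let $f:M'\to M$ be a map of good modules. If $\Hom_G(\Delta(\eta),f)$ is surjective for all $\eta$, then $f$ is surjective with good kernel. If it is surjective for all $\eta\leq\lambda$, then the image of $f$ contains $M^{\leq\lambda}$.

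\subsection{Excellent filtrations}
Write a weight as $\nu=w\nu^+$, with $\nu^+$ dominant and $w$ of minimal length. Let $\sP(\nu)$ be the $B$-module of sections of the line bundle $\cL(\nu^+)$ on the Schubert variety $\overline{BwB}/B$. Let $\sQ(\nu)$ be the submodule of sections that vanish on the boundary. We call a finite dimensional $B$-module \emph{excellent} if it is filtered by modules $\sP(\nu)$. For example, $\nabla(\eta)=\sP(w_0\eta)$ is excellent.

\begin{theorem}\label{thm:Bmod}
Let $G$ be the product of a simply connected semisimple group and a torus.
\begin{enumerate}
\item Under left and right translation, the $B\times B$-module $k[B]$ has an exhaustive increasing filtration with quotients $\sP(\nu)\boxtimes\sQ(-\nu)$.
\item We have $H^i(B,\sP(\nu)\otimes\sQ(\nu'))=0$ for $i>0$ and all $\nu,\nu'$.
\item If $M$ is excellent and $P$ is a parabolic, then $\Ind_B^PM$ is excellent and $R^i\Ind_B^PM=0$ for $i>0$. The module $\sP(\nu)$ is obtained from the character $\nu^+$ by successive inductions to minimal parabolics, each followed by restriction to $B$.
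\item If $M$ is excellent and $\lambda$ is dominant, then $M\otimes\lambda$ is excellent.
\end{enumerate}
\end{theorem}
\begin{proof}
The torus factor plays no role. Parts (1) and (2) are due to van der Kallen \cite{vdK89}. Part (3) follows from the rationality of Demazure resolutions, see \cite[Chapter 2]{vdK93}. Part (4) is Joseph's conjecture, proved by Mathieu \cite{Mat90}, see also \cite[Chapter 6]{vdK93}.
\end{proof}

\subsection{The vanishing theorem}
For a parabolic $P$ with Levi factor $L$, put
$$
\wt G_P=G\times^PP=\{(g,x)\in G\times G/P\mid gx=x\}.
$$
For a $P$-module $W$, we write $\cL(W)$ for the associated bundle on $G/P$ and for any of its pullbacks. Set
$$
\bH^i_P(W)=H^i(\wt G_P,\cL(W))=R^i\Ind_P^G(k[P]\otimes W).
$$
This is a $G$-equivariant module over $k[G]\otimes k[L]^L$.

\begin{theorem}\label{thm:vanishing}
Let $\lambda$ be dominant for $G$. Then $\bH^i_P(\nabla_L(\lambda))=0$ for $i>0$, and the $G$-module $\bH^0_P(\nabla_L(\lambda))$ is good.
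\end{theorem}
\begin{proof}
Under a central isogeny $G'\to G$, the module $k[P]$ is a direct summand of $k[P']$. So we may assume that $G$ is as in Theorem \ref{thm:Bmod}. Let $\eta$ be dominant and put $W=\nabla_L(\lambda)\otimes\nabla(\eta)$.

We first show that if $M$ is a $P$-module which is excellent over $B$, then so is $M\otimes W$. By the tensor identity, $\sP(\nu)\otimes\nabla(\eta)$ is obtained from $\nu^+\otimes\nabla(\eta)$ by successive inductions. It is therefore excellent, by Theorem \ref{thm:Bmod}(3),(4). Hence $M\otimes\nabla(\eta)$ is excellent, and so is
$$
M\otimes W=\Ind_B^P(M\otimes\nabla(\eta)\otimes\lambda).
$$

For a $B\times B$-module $N$, consider the complex
$$
\mathcal T(N)=R\Gamma\bigl(P,(R\Ind_{B\times B}^{P\times P}N)\otimes W\bigr),
$$
where $P$ acts diagonally. The module $k[B]$ is the derived induction of $k$ from the diagonal copy of $B$, and $R\Ind_B^Pk=k$. By transitivity of induction, $R\Ind_{B\times B}^{P\times P}k[B]=k[P]$. Thus $\mathcal T(k[B])=R\Gamma(P,k[P]\otimes W)$. On the other hand, the K\"unneth formula and Frobenius reciprocity give
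$$
\mathcal T\bigl(\sP(\nu)\boxtimes\sQ(-\nu)\bigr)=R\Gamma\bigl(B,(\Ind_B^P\sP(\nu))\otimes W\otimes\sQ(-\nu)\bigr).
$$
This is concentrated in degree $0$, by the previous paragraph and Theorem \ref{thm:Bmod}(2). Cohomology commutes with increasing unions, so Theorem \ref{thm:Bmod}(1) shows that $H^i(P,k[P]\otimes W)=0$ for $i>0$.

Write $\bH^b=\bH^b_P(\nabla_L(\lambda))$, and consider the spectral sequence
$$
H^a(G,\bH^b\otimes\nabla(\eta))\Longrightarrow H^{a+b}(P,k[P]\otimes W).
$$
It gives $H^1(G,\bH^0\otimes\nabla(\eta))=0$ for all $\eta$. So $\bH^0$ is good, and the row $b=0$ vanishes for $a>0$. Suppose that $b>0$ is minimal with $\bH^b\neq0$. Then $(\bH^b\otimes\nabla(\eta))^G=0$ for all $\eta$. This is impossible, since every nonzero module receives a nonzero map from a Weyl module.
\end{proof}

\subsection{Ample line bundles}
In this subsection we assume that the derived group of $G$ is simply connected. Levi subgroups inherit this property. For dominant $\eta$, let $P_\eta$ be the parabolic such that $\cL(\eta)$ is an ample line bundle on $G/P_\eta$, and put
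$$
C_\eta=\bH^0_{P_\eta}(\eta).
$$
It is good by Theorem \ref{thm:vanishing}. The Frobenius splitting in the next proof is of the kind constructed by He and Thomsen \cite{HT08}, see also \cite{BHL25}.

\begin{proposition}\label{prop:ample}
The map $k[G]\otimes\nabla(\eta)\to C_\eta$ is surjective.
\end{proposition}
\begin{proof}
Let $P=P_\eta$. By \cite[Theorem 1.2.8]{BK05}, it suffices to find a Frobenius splitting of $G\times G/P$ that is compatible with $\wt G_P$.

Let $\cB=G/B$. Choose a weight $\varrho$ that pairs to $1$ with every simple coroot, and let $\St=\nabla((p-1)\varrho)$. We recall two facts from \cite[\S 2.3]{BK05}. First, $\cL(\varrho)\boxtimes\cL(\varrho)$ has a section $\theta$, invariant under the derived group, which vanishes exactly on the complement of the open orbit in $\cB\times\cB$. Second, the composition
$$
\St\otimes\St\lr H^0(\cB,\omega_\cB^{1-p})=\Hom(F_*\cO_\cB,\cO_\cB)\lr k,
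$$
where the last map is evaluation at $1$, is a perfect pairing invariant under the derived group. Here $F$ is the relative Frobenius, and we suppress Frobenius twists. Since $\St$ is simple, $\theta^{p-1}\in\St\otimes\St$ is a nonzero multiple of the tensor dual to this pairing.

For $\tau\in\Hom(F_*\cO_G,\cO_G)$, consider the section
$$
\sigma=\tau\cdot\theta(x,y)^{p-1}\theta(gx,y)^{p-1}
$$
of $\omega^{1-p}$ on $G\times\cB\times\cB$. Contracting in $x$ and $y$ gives $\sigma(1)=\tau(\chi)$, where $\chi(g)$ is a nonzero constant multiple of $\tr(g^{-1}\mid\St)$. The module $\St$ is simple over the Frobenius kernel $G_1$, so the distributions on $G_1$ span $\End(\St)$. Hence $\chi$ is nonzero on every coset $gG_1$. In other words, $\chi$ is a nowhere vanishing section of the vector bundle $F_*\cO_G$. Since $G$ is affine, we can choose $\tau$ with $\tau(\chi)=1$. Then $\sigma$ is a splitting.

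By its shape, $\sigma$ is compatible with the divisors $\theta(x,y)=0$ and $\theta(gx,y)=0$. Every proper $G$-orbit closure in $\cB\times\cB$ is obtained from $\theta=0$ by repeatedly taking irreducible components and intersections. These operations preserve compatibility \cite[Proposition 1.2.1]{BK05}. So $\sigma$ is compatible with the locus $x=y$, with the locus where $gx$ and $y$ have the same image in $G/P$, and with the intersection of these two loci. The image of this intersection in $G\times G/P$ is $\wt G_P$, and we conclude by \cite[Lemma 1.1.8]{BK05}.
\end{proof}

\begin{corollary}\label{cor:push}
Let $P'\subset P$ be parabolics with Levi factors $L'\subset L$, and let $q:\wt G_{P'}\to\wt G_P$ be the projection.
\begin{enumerate}
\item The complex $Rq_*\cO$ is $G$-equivariantly a finite direct sum of copies of $\cO$.
\item Let $\xi$ be an $L$-dominant weight with $|\langle\xi,\alpha^\vee\rangle|\leq1$ for all roots $\alpha$ of $L$. Suppose that the simple roots of $L'$ are the simple roots of $L$ orthogonal to $\xi$. Then $Rq_*\cL(\xi)\cong\cL(\nabla_L(\xi))$.
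\end{enumerate}
\end{corollary}
\begin{proof}
We show that the natural maps
$$
\cO\otimes_{k[L]^L}k[L']^{L'}\lr Rq_*\cO,\qquad \cL(\nabla_L(\xi))\lr Rq_*\cL(\xi)
$$
are isomorphisms. This suffices, since $k[L']^{L'}$ is free over $k[L]^L$ by \cite{Ste75}. Locally on $G/P$, the map $q$ is a flat base change of $\wt L_{P'\cap L}\to L$. So we may assume $P=L=G$. The higher direct images then vanish by Theorem \ref{thm:vanishing}.

The map $G\to\Spec k[G]^G$ is flat with normal fibers \cite{Ste65}. Hence $G\times_{\Spec k[G]^G}\Spec k[L']^{L'}$ is normal. The proper map from $\wt G_{P'}$ to it is an isomorphism over the regular semisimple locus, which is dense. This proves (1).

The map $k[G]\otimes\nabla(\xi)\to C_\xi$ is surjective by Proposition \ref{prop:ample}. The source is free, and both sides have generic rank equal to the size of the Weyl group orbit of $\xi$. This proves (2).
\end{proof}

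\section{The scheme of ordinary tuples}
We return to $(G,\mu)$ over $\cO$, as in \S\ref{sec:main}. Put $k=\overline\F$, and choose $T\subset L$ and $B\subset P$. Modules are over $k$. The \emph{degree} of a weight $\nu$ is $-\langle\nu,\mu\rangle$. Thus the simple roots of $L$ have degree $0$, the other simple roots have degree $1$, and $\fu^*$ has degree $1$.

The coordinate ring of $U$ is the symmetric algebra on its part of degree $1$. This identifies $U$, $L$-equivariantly and over $\cO$, with the additive group $\fu$. We put
$$
\cU=\cL(\fu),\qquad \cA=\det\cU^*=\omega_{G/P}^{-1}.
$$

\subsection{Positive modules}
\begin{definition}
A finite dimensional $L$-module is \emph{positive} if it is filtered by modules $\nabla_L(\lambda)$ with $\lambda$ dominant for $G$.
\end{definition}

It is equivalent to ask that the module be good over $L$, and that its weights pair nonnegatively with the simple coroots outside $L$. In particular, tensor products of positive modules are positive.

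\begin{lemma}\label{lem:positive}
\begin{enumerate}
\item The modules $\Sym^j\fu^*$ and $\det\fu^*$ are positive.
\item Let $N$ be a finite dimensional good $G$-module whose weights have degree $\leq e$. Let $N_e$ be its part of degree $e$, viewed as a quotient $P$-module. Then $N_e$ is positive, and $N\to\Ind_P^GN_e$ is surjective with good kernel.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P^+$ be the opposite parabolic. Then $U$ is the open subset of $G/P^+$ on which an $L$-semi-invariant section of an ample line bundle is nonzero. So $k[U]$ is an increasing union of modules $\nabla(\eta)|_L$, twisted by characters of $L$. By Lemma \ref{lem:good}, its summand $\Sym^j\fu^*$ is good. If $\alpha$ and $\beta$ are roots of degree $1$, then $\alpha+\beta$ is neither a root nor zero, so $\langle\beta,\alpha^\vee\rangle\geq0$. This proves (1).

For (2), suppose first that $N=\nabla(\lambda)$. If $\lambda$ has degree $e$, then $N_e=\nabla_L(\lambda)$ by \cite[II.5.21]{Jan03}, and the map is an isomorphism. Otherwise $N_e=0$. The general case follows by induction on the length of a good filtration, since $\Ind_P^G$ is exact on positive modules by Kempf vanishing.
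\end{proof}

\subsection{The ambient collapsing}
Fix $c_1,\dots,c_m\in\cO^\times$, and define
$$
X=G\times^P\bigl(P\times U\mu(c_1)\times\cdots\times U\mu(c_m)\bigr)\subset G^{m+1}\times G/P,
$$
where $P$ acts by conjugation. The scheme $X$ is smooth over $\cO$ and projective over $G^{m+1}$. Through the first factor, the elements of $\cO[L]^L$ are functions on $X$.

The group $P$ acts on $U\mu(c_i)\cong\fu$ by affine transformations whose linear part is the adjoint action. This has two consequences. First, the relative cotangent bundle of $X\to G/P$ is attached to $(\operatorname{Lie}P)^*\oplus(\fu^*)^{\oplus m}$, so that
\begin{equation}\label{eq:omega}
\omega_{X/\cO}\cong\cA^{-1}\otimes\cA\otimes\cA^m=\cA^m.
\end{equation}
Second, for a $P$-module $W$ we have
\begin{equation}\label{eq:filtration}
H^i(X_k,\cL(W))=\bH^i_P\Bigl(k\bigl[\textstyle\prod_aU\mu(c_a)\bigr]\otimes W\Bigr),
\end{equation}
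and the filtration of $k[\prod_aU\mu(c_a)]$ by polynomial degree is $P$-stable, with quotients $\Sym^j((\fu^*)^{\oplus m})$.

\begin{proposition}\label{prop:wedge}
Let $W$ be positive, and let $\fe$ be a finite direct sum of copies of $\fu^*$. Then
$$
H^i\bigl(X_k,\cL(\textstyle\bigwedge^j\fe\otimes W)\bigr)=0\quad\text{for }i\geq\max(j,1).
$$
\end{proposition}
\begin{proof}
For $j=0$ this follows from \eqref{eq:filtration}, Lemma \ref{lem:positive}(1) and Theorem \ref{thm:vanishing}. For $j\geq1$ we use the sequence
$$
0\lr\textstyle\bigwedge^j\fe\lr\bigwedge^{j-1}\fe\otimes\Sym^1\fe\lr\cdots\lr\Sym^j\fe\lr0,
$$
which is exact in every characteristic. It reduces the claim to the vanishing of
$$
H^{i-a+1}\bigl(X_k,\cL(\textstyle\bigwedge^{j-a}\fe\otimes\Sym^a\fe\otimes W)\bigr),\qquad1\leq a\leq j.
$$
The module $\Sym^a\fe\otimes W$ is positive and $i-a+1>j-a$. So these groups vanish by induction on $j$.
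\end{proof}

The proof of the following theorem occupies \S\ref{sec:generation}.

\begin{theorem}\label{thm:generation}
In the classical cases, for every $t\geq0$, the map
$$
k[G^{m+1}]\otimes k[L]^L\otimes H^0((G/P)_k,\cA^t)\lr H^0(X_k,\cA^t)
$$
is surjective.
\end{theorem}

\subsection{The main theorem}
Let $S$ be the completed local ring of $G^{m+1}$ at an $\F$-point, and let $X_S=X\times_{G^{m+1}}\Spec S$. Every closed point of $X_S$ lies over the closed point of $\Spec S$.

\begin{theorem}\label{thm:geometric}
Let $l\leq m$. Let $s$ be a section of $\cU^{\oplus l}$ on $X_S$ whose reduction modulo $\varpi$ is a regular section. Let $Z$ be its zero scheme, and let $A=\Gamma(Z,\cO_Z)$.
\begin{enumerate}
\item The scheme $Z$ is flat over $\cO$. For $t\geq0$ we have $H^i(Z,\cA^t)=0$ for $i>0$, and $H^0(Z,\cA^t)/\varpi=H^0(Z_\F,\cA^t)$.
\item The finite $S$-algebra $A$ is Cohen--Macaulay, with canonical module $H^0(Z,\cA^{m-l})$.
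\item In the classical cases, the map
$$
S\otimes_\cO\cO[L]^L\otimes_\cO H^0(G/P,\cA^t)\lr H^0(Z,\cA^t)
$$
is surjective for $t\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
At each closed point of $Z$, the element $\varpi$ and the components of $s$ form a regular sequence. Hence $s$ is regular and $Z$ is flat over $\cO$.

The ring $S/\varpi$ is flat over $\F[G^{m+1}]$. So Proposition \ref{prop:wedge} gives
$$
H^i\bigl(X_{S/\varpi},\textstyle\bigwedge^j(\cU^*)^{\oplus l}\otimes\cA^t\bigr)=0\quad\text{for }i\geq\max(j,1).
$$
These bundles are the terms of the Koszul resolution of $\cA^t|_{Z_\F}$. The vanishing for $i>j$ shows that $H^i(Z_\F,\cA^t)=0$ for $i>0$. The vanishing for $i=j\geq1$ shows that
\begin{equation}\label{eq:restriction}
H^0(X_{S/\varpi},\cA^t)\lr H^0(Z_\F,\cA^t)
\end{equation}
is surjective. For $i>0$, it follows that $\varpi$ acts surjectively on the finite $S$-module $H^i(Z,\cA^t)$, which therefore vanishes. This proves (1). Part (3) follows from (1), \eqref{eq:restriction}, Theorem \ref{thm:generation} and Nakayama's lemma.

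The canonical bundle of $G^{m+1}$ is trivial. By \eqref{eq:omega} and adjunction, the relative dualizing complex of $Z\to\Spec S$ is $\cA^{m-l}[-n]$, where $n=m\dim G-(m-l)\dim U$. Grothendieck duality and (1) give
$$
R\Hom_S(A,S)=H^0(Z,\cA^{m-l})[-n].
$$
Since $S$ is regular, this proves (2).
\end{proof}

\section{Generation of global sections}\label{sec:generation}
In this section we prove Theorem \ref{thm:generation}. We work over $k$, in the classical cases. The part of top degree of $V^*$ is $V_1^*$, and that of $V$ is $V_0$. For a partition $\alpha$ and a vector space $D$, we write $\bigwedge^\alpha D=\bigotimes_i\bigwedge^{\alpha_i}D$.

Good $\GL(V)$-modules restrict to good $\GSp(V)$-modules in every characteristic \cite{Don94,vdK01}. Hence, in both classical cases, tensor products of exterior powers of $V$ and $V^*$ are good and have Weyl filtrations.

\subsection{Lifting covariants}
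The first step adapts the trace method of Donkin \cite{Don92}. Let $D=D_1\oplus D_2$ be a vector space. Let $\alpha$ and $\alpha'$ be partitions of the same integer, with parts at most $\dim D_1$. By a \emph{covariant of $D$} we mean a $\GL(D)$-equivariant morphism
$$
\GL(D)\lr\Hom(\textstyle\bigwedge^{\alpha'}D,\bigwedge^\alpha D).
$$
Its value at $g_1\oplus g_2$ commutes with the center of $\GL(D_1)\times\GL(D_2)$, and so maps $\bigwedge^{\alpha'}D_1$ to $\bigwedge^\alpha D_1$.

\begin{lemma}\label{lem:covariant}
Every covariant $f$ of $D_1$ can be written as a finite sum
$$
f(g_1)=\sum_ih_i(g_1,g_2)\,\wt f_i(g_1\oplus g_2)\big|_{\bigwedge^{\alpha'}D_1},
$$
where the $\wt f_i$ are covariants of $D$ and the $h_i$ are class functions on $\GL(D_1)\times\GL(D_2)$.
\end{lemma}
\begin{proof}
After multiplying by a power of the determinant and taking homogeneous parts, we may assume that $f$ is a homogeneous polynomial map of degree $j$ on $\End(D_1)$. We use induction on $j$.

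Consider the map given by matrix coefficients
$$
\bigoplus_\kappa(\textstyle\bigwedge^\kappa D_1)^*\boxtimes\bigwedge^\kappa D_1\lr k[\End(D_1)]_j,
$$
where $\kappa$ runs over the partitions of $j$ with parts at most $\dim D_1$. Both sides are good over $\GL(D_1)\times\GL(D_1)$. By the Cauchy filtration, the highest weight vectors on the right are products of corner minors, and these are images of highest weight vectors on the left. By Lemma \ref{lem:good}, the map is surjective with good kernel, and this kernel remains good over the diagonal subgroup. So the map stays surjective after applying $\Hom_{\GL(D_1)}(\bigwedge^{\alpha'}D_1,\bigwedge^\alpha D_1\otimes-)$. This means that
\begin{equation}\label{eq:trace}
f(g_1)=\sum_\kappa\tr_{\bigwedge^\kappa D_1}\bigl(f_\kappa\circ(1\otimes g_1)\bigr)
\end{equation}
for some equivariant maps $f_\kappa:\bigwedge^{\alpha'}D_1\otimes\bigwedge^\kappa D_1\to\bigwedge^\alpha D_1\otimes\bigwedge^\kappa D_1$.

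Each $f_\kappa$ extends to a $\GL(D)$-equivariant map between the corresponding modules for $D$. To see this, grade $D$ so that $D_1$ has top degree, and call these modules $N'$ and $N$. Then $f_\kappa$ defines a map $N'\to\Ind N_e$, which lifts to $N$ by Lemmas \ref{lem:positive}(2) and \ref{lem:good}(1).

Using these extensions in \eqref{eq:trace}, we get a covariant $\wt f$ of $D$ of degree $j$, such that $\wt f(g_1\oplus0)$ restricts to $f(g_1)$. Since $\GL(D_2)$ acts trivially on $D_1$, equivariance gives
$$
\wt f(g_1\oplus g_2)\big|_{\bigwedge^{\alpha'}D_1}=f(g_1)+\sum_ih_i(g_2)f_i(g_1),
$$
where the $h_i$ are class functions and the $f_i$ are polynomial covariants of $D_1$ of degree $<j$. The lemma follows by induction.
\end{proof}

\subsection{Filtration by line bundles}
The next lemma is a group analogue of the filtrations by Andersen--Jantzen sheaves on the nilpotent cone \cite{Bez03,Ach12}.

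\begin{lemma}\label{lem:linefiltration}
Let $W=W_1\otimes\cdots\otimes W_r$, where each $W_i$ is an exterior power of $V_1^*$ or of $V_0$. Then $\bH^0_P(W)$ has a finite filtration by equivariant $k[G]$-submodules whose quotients are of the form $C_\eta$, with $\eta$ a dominant weight of $W$.
\end{lemma}
\begin{proof}
We prove a more general statement by induction on $r$. Let $P'\subset P$ be a parabolic, and let $\nu$ be a dominant character of $P'$. We claim that $\bH^i_{P'}(\nu\otimes W)$ vanishes for $i>0$, and that for $i=0$ it is filtered by modules $C_\eta$, with $\eta$ a dominant weight of $\nu\otimes W$.

For $r=0$ we have $P'\subset P_\nu$, and the claim follows from Corollary \ref{cor:push}(1) and Theorem \ref{thm:vanishing}.

Let $r>0$. By Corollary \ref{cor:push}(1) and the projection formula, we may assume $P'=P\cap P_\nu$. Let $L'$ be its Levi factor. The weights of $W_1$ pair with the coroots of $L$ to $0$ or $\pm1$. So the composition factors of $W_1$ over $P'$ are minuscule modules $\nabla_{L'}(\xi)$. For each of them, Corollary \ref{cor:push}(2) gives a parabolic $P''\subset P'$ with
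$$
\bH^i_{P'}(\nu\otimes\nabla_{L'}(\xi)\otimes W_2\otimes\cdots\otimes W_r)=\bH^i_{P''}((\nu+\xi)\otimes W_2\otimes\cdots\otimes W_r).
$$
It remains to check that $\nu+\xi$ is dominant. Let $\alpha$ be a simple root. If $\alpha$ is a root of $L'$, or is not a root of $L$, then $\langle\xi,\alpha^\vee\rangle\geq0$. In the remaining case $\langle\nu,\alpha^\vee\rangle\geq1$ and $\langle\xi,\alpha^\vee\rangle\geq-1$.
\end{proof}

\subsection{Surjectivity on global sections}
\begin{proposition}\label{prop:generation}
For every positive module $W$, the map
$$
k[G]\otimes k[L]^L\otimes\Ind_P^GW\lr\bH^0_P(W)
$$
is surjective.
\end{proposition}
\begin{proof}
Both sides are exact on positive modules. So it suffices to treat $W=\nabla_L(\lambda)$, or any positive module that maps onto it with positive kernel. After twisting by a character of $G$, the weight $\lambda$ is the highest weight of a module
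$$
N=\textstyle\bigwedge^\alpha V^*\otimes\bigwedge^\beta V.
$$
Here the parts of $\alpha$ are at most $\dim V_1$, the parts of $\beta$ are at most $\dim V_0$, and $\beta$ is empty in the symplectic case. Let $e$ be the degree of $\lambda$. We may then take $W=N_e=\bigwedge^\alpha V_1^*\otimes\bigwedge^\beta V_0$, and it suffices to prove the surjectivity of the map of good modules
$$
M':=k[G]\otimes k[L]^L\otimes N\lr M:=\bH^0_P(N_e).
$$

By Lemma \ref{lem:linefiltration}, the module $M$ is filtered by modules $C_\eta$ with $\eta\leq\lambda$. By Proposition \ref{prop:ample}, each $C_\eta$ is generated over $k[G]$ by $C_\eta^{\leq\lambda}$. Truncation is exact on good modules, so $M$ is generated over $k[G]$ by $M^{\leq\lambda}$. By Lemma \ref{lem:good}(3), it is now enough to show that
$$
\Hom_G(\Delta(\eta),M')\lr\Hom_G(\Delta(\eta),M)=\Hom_P(\Delta(\eta),k[P]\otimes N_e)
$$
is surjective for every dominant $\eta\leq\lambda$.

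The weights of $\Delta(\eta)$ have degree at most that of $\eta$, which is at most $e$. The weights of $k[P]\otimes N_e$ have degree at least $e$, and the part of degree $e$ is $k[L]\otimes N_e$. So the target vanishes unless $\eta$ has degree $e$. In that case, restriction to $L$ gives an injection
\begin{equation}\label{eq:inject}
\Hom_G(\Delta(\eta),M)\hookrightarrow\Hom_L(\Delta(\eta)_e,k[L]\otimes N_e).
\end{equation}
Moreover $\lambda-\eta$ is then a sum of positive roots of $L$. Hence $\eta$ is the highest weight of a module $N'=\bigwedge^{\alpha'}V^*\otimes\bigwedge^{\beta'}V$ of the same form as $N$, with $|\alpha'|=|\alpha|$ and $|\beta'|=|\beta|$. There is an embedding $\Delta(\eta)\subset N'$ whose cokernel has a Weyl filtration. Consider the maps
\begin{multline*}
\Hom_G(N',M')\lr\Hom_L(N'_e,k[L]\otimes N_e)\\
\lr\Hom_L(\Delta(\eta)_e,k[L]\otimes N_e).
\end{multline*}
The second is surjective, because $N'_e/\Delta(\eta)_e$ has a Weyl filtration over $L$ and $k[L]\otimes N_e$ is good.

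We have $L=\GL(V_1)\times\GL(V_0)$ or $L=\GL(V_1)\times\mathbb G_m$. Accordingly, the middle term is spanned over $k[L]^L$ by tensor products of covariants of $V_1^*$ and $V_0$, or by covariants of $V_1^*$. Apply Lemma \ref{lem:covariant} to $V_1^*\subset V^*$ and to $V_0\subset V$, and restrict the resulting covariants from $\GL(V)$ to $G$. This shows that the first map is surjective.

The composition of the two maps factors through $\Hom_G(\Delta(\eta),M')$ and the injection \eqref{eq:inject}. The required surjectivity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generation}]
Let $\mathfrak n$ be $\mathfrak{gl}(V)^*$ in the linear case and $\mathfrak{sp}(V)^*$ in the symplectic case. It is a quotient of $\End(V)^*$, and its part of top degree is $\fu^*$. Its symmetric powers are good. For $\mathfrak{gl}(V)^*$ this follows from the Cauchy filtration. For $\mathfrak{sp}(V)^*$, which is a twist of $\Sym^2V^*$, it follows from \cite{Bof91} by restriction from $\GL(V)$.

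Apply Lemma \ref{lem:positive}(2) to $N=\Sym^j(\mathfrak n^{\oplus m})\otimes H^0(G/P,\cA^t)$. Together with Proposition \ref{prop:generation}, it shows that
$$
k[G]\otimes k[L]^L\otimes N\lr\bH^0_P\bigl(\Sym^j((\fu^*)^{\oplus m})\otimes(\det\fu^*)^t\bigr)
$$
is surjective. The right hand side is the $j$-th graded piece of $H^0(X_k,\cA^t)$ for the filtration of \eqref{eq:filtration}. A matrix entry on $G$ restricts to an affine function on $U\mu(c_a)$, whose linear part is given by $\End(V)^*\to\mathfrak n\to\fu^*$. So every element of a graded piece is the leading term of an element in the image of the map in the theorem. We conclude by induction on $j$.
\end{proof}

\section{Applications to Galois deformation rings}
\subsection{Galois cocycles}
The group $G_K$ is topologically finitely generated \cite[Theorem 7.4.1]{NSW08}, and $G_K=I_K\rtimes\widehat{\mathbb Z}$. So we can choose topological generators $\sigma_0,\dots,\sigma_m$ with $m>d$, such that $\sigma_0$ lifts Frobenius and $\sigma_1,\dots,\sigma_m\in I_K$. Let $\cF$ be the free profinite group on these generators, and let $\mathcal N$ be the kernel of $\cF\to G_K$. Write $|\sigma|\in\widehat{\mathbb Z}$ for the image of $\sigma$, so that $|\sigma_0|=1$.

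Let $\Lambda=\cO[[\widehat{\mathbb Z}]]$, and let $\gamma\in\Lambda$ correspond to $1\in\widehat{\mathbb Z}$. The ring $\Lambda$ is a product of complete Noetherian local rings. For a finite discrete $\Lambda$-module $M$, let $M(\psi)$ be the $G_K$-module on which $\sigma$ acts by $\psi(\sigma)\gamma^{|\sigma|}$. Evaluation at the $\sigma_i$ embeds the group of continuous cocycles $Z^1(G_K,M(\psi))$ in $M^{m+1}$.

For $\psi=\epsilon$, Kummer theory gives a map
$$
\mathrm{val}:Z^1(G_K,M(\epsilon))\lr H^1(I_K,M(\epsilon))=(K^{\mathrm{nr}})^\times\otimes M\lr M,
$$
and we denote its kernel by $Z^1_f(G_K,M(\epsilon))$.

\begin{lemma}\label{lem:cocycle}
Let $c=\epsilon(\sigma_0)/\psi(\sigma_0)$, and let $b$ generate the ideal of $\cO$ spanned by the elements $\psi(\sigma)-\epsilon(\sigma)$, $\sigma\in I_K$.
\begin{enumerate}
\item There is an $(m-d)\times(m+1)$ matrix $a$ over $\Lambda$ such that, for all $M$,
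$$
Z^1(G_K,M(\psi))=\ker(a:M^{m+1}\to M^{m-d}).
$$
Up to invertible matrices on both sides, $a$ is the map
\begin{equation}\label{eq:normalform}
(x,v,w,y)\longmapsto\bigl(x,(\gamma-c)v+bw\bigr),
\end{equation}
where $x\in\Lambda^{m-d-1}$, $v,w\in\Lambda$ and $y\in\Lambda^d$.
\item For $\psi=\epsilon$, the same holds for $Z^1_f$, with $b$ replaced by $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with a general observation. Let $\Theta$ be a left exact $\Lambda$-linear functor on finite $\Lambda$-modules, with $|\Theta(M)|=|M|^l$ for all $M$. By counting, $\Theta$ is exact. Hence $\Theta(M)=\Theta(\Lambda/I)\otimes M$ whenever the open ideal $I$ kills $M$. The $\Lambda/I$-module $\Theta(\Lambda/I)$ is flat of constant rank $l$, hence free. Choosing compatible bases as $I$ varies, we get a natural isomorphism $\Theta(M)\cong M^l$.

The inflation--restriction sequence gives an exact sequence
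\begin{multline*}
0\lr Z^1(G_K,M(\psi))\lr M^{m+1}\\
\lr\Hom_\cF(\mathcal N,M(\psi))\lr H^2(G_K,M(\psi))\lr0.
\end{multline*}
By Tate's Euler characteristic formula, $|Z^1|=|M|^{d+1}|H^2|$. So the left exact functor $\Hom_\cF(\mathcal N,M(\psi))$ has order $|M|^{m-d}$, and is naturally isomorphic to $M^{m-d}$. This defines $a$. By local duality, its cokernel on $M$ is $M/(\gamma-c,b)M$.

Over each local factor of $\Lambda$, the cokernel of $a$ is therefore cyclic, with annihilator $(\gamma-c,b)$. By row and column operations, $a$ becomes the direct sum of an identity matrix and one row whose entries generate this ideal. Over a local ring, two generating tuples of the same length for an ideal differ by an invertible matrix. This proves (1).

The map $\mathrm{val}$ takes values in $M^{\gamma=1}$. It maps onto this group, as one sees from the Kummer cocycle of a uniformizer of $K$. Since $|M^{\gamma=1}|=|M/(\gamma-1)M|=|H^2|$, we get $|Z^1_f|=|M|^{d+1}$. Thus $Z^1_f$ is exact, and so is $M^{m+1}/Z^1_f$, which is then naturally isomorphic to $M^{m-d}$. The resulting matrix is surjective, so it is equivalent to \eqref{eq:normalform} with $b=1$.
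\end{proof}

\subsection{The ordinary resolution}
Let $S$ be the completed local ring of $G^{m+1}$ at $(\bar\rho(\sigma_i))_i$, with universal point $(g_i)_i$. Then $R^\square$ is the largest quotient of $S$ over which the homomorphism $\cF\to G(S)$, $\sigma_i\mapsto g_i$, factors through $G_K$. We form $X$ with $c_i=\psi(\sigma_i)$.

Locally on $X_S$, we can write the tautological point of $G/P$ as $hP$. Then
$$
h^{-1}g_0h=u_0\,\phi\,\mu(\psi(\sigma_0)),\qquad h^{-1}g_ih=u_i\,\mu(\psi(\sigma_i))\quad(i\geq1),
$$
with $u_i\in U=\fu$ and $\phi\in L$.

The subalgebra $S[\Ad g_0]$ of $\End_S(\fg_S)$ is finite over $S$, hence profinite. So there is a continuous homomorphism $\Lambda\to S[\Ad g_0]$ that sends $\gamma$ to $\psi(\sigma_0)^{-1}\Ad g_0$. It makes $\Lambda$ act on the subbundle $\cU\subset\fg\otimes\cO_{X_S}$. In the local trivialization given by $h$, the element $\gamma$ acts as $\Ad\phi$.

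For a matrix $a$ from Lemma \ref{lem:cocycle}, put
$$
s=a\cdot(u_0,\dots,u_m).
$$
This expression is equivariant when $h$ is changed by an element of $L$. Changing $h$ by $u\in U$ adds the coboundary $((\psi(\sigma_i)\gamma^{|\sigma_i|}-1)u)_i$ to $(u_i)_i$. The matrix $a$ kills the vector $(\psi(\sigma_i)\gamma^{|\sigma_i|}-1)_i\in\Lambda^{m+1}$, because coboundaries lie in $Z^1$ and in $Z^1_f$ for all $M$. Hence $s$ is a global section of $\cU^{\oplus(m-d)}$.

Let $Z^\ord$ and $Z^\crys$ be the zero schemes of $s$ for the matrices in parts (1) and (2) of Lemma \ref{lem:cocycle}. Below, $Z$ denotes either of them.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item The section $s$ is regular modulo $\varpi$, and $Z$ is reduced.
\item The schemes $Z^\crys$ and $Z^\crys_\F$ are regular.
\item In the classical cases, suppose $G=\GL(V)$ or $p>2$. Then $Z^\ord_\F$ is reduced, and $Z^\ord$ is normal if $\psi|_{I_K}\neq\epsilon|_{I_K}$.
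\end{enumerate}
\end{proposition}
\begin{proof}
Consider the $\cO$-scheme of finite type
$$
Y=\{(\phi,v,w)\in L\times\fu\times\fu\mid(\Ad\phi-c)v+bw=0\},
$$
where $b=1$ in the crystalline case. Let $z$ be a closed point of $Z$. Over a suitable open subset $\Omega\subset G/P$ containing its image, we have $X=\Omega\times L\times\fu^{m+1}$. Let $A_0$ be the completed local ring of $\Omega\times L$ at the image of $z$. The ring $\Lambda$ acts on $\fu\otimes A_0$ through $\Ad\phi$. The column operations in Lemma \ref{lem:cocycle} give a linear automorphism of $\fu^{m+1}$ over $A_0$, and the row operations do not change the ideal of $s$. So $\widehat\cO_{Z,z}$ is isomorphic to a completed local ring of $\Omega\times Y\times\fu^d$. By excellence, it suffices to prove the corresponding assertions for $Y$.

If $b$ is nonzero on a geometric fiber, that fiber of $Y$ is isomorphic to $L\times\fu$. In particular $Y$ is smooth when $b=1$, which proves (2). On any other geometric fiber, translating $\phi$ by $\mu(c)$ identifies $Y$ with $Y'\times\fu$, where
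$$
Y'=\{(\phi,v)\in L\times\fu\mid\Ad(\phi)v=v\}.
$$
The group $L$ has finitely many orbits on $\fu$, in every characteristic \cite{Ric85,Roh98}. The part of $Y'$ over each orbit has dimension $\dim L$. So $Y'$ is a complete intersection. It follows that $s$ is regular modulo $\varpi$, and that $Y$ is flat over $\cO$.

Every irreducible component of $Y'$ is the closure of a set $L\cdot(C\times\{v\})$, where $C$ is a connected component of the stabilizer $L_v$. By the Jacobian criterion, $Y'$ is smooth at $(\phi,v)$ if $\Ad\phi-1$ is invertible on $\fu/[\operatorname{Lie}L,v]$. Suppose that some cocharacter $\delta$ of $L_v$ has only positive weights on this quotient. For $\phi\in C$, the determinant of $\Ad(\phi\delta(t))-1$ on the quotient is a polynomial in $t$ with constant term $\pm1$. So the component contains a smooth point of $Y'$. If such a $\delta$ exists for all $v$, then the complete intersection $Y'$ is generically reduced, hence reduced.

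In characteristic $0$, take $\delta=2\mu-\delta_v$, where $\delta_v$ is the cocharacter of $L$ attached to a graded $\mathfrak{sl}_2$-triple through $v$, and $\delta_0=0$. This works because $\delta_v$ has weight $2$ on $v$ and weights $\leq0$ on $\fg/[\fg,v]$. So $Y$ is flat with reduced generic fiber, which proves (1).

Under the hypotheses of (3), view $v$ as a map $V_0\to V_1$. The quotient above is $\Hom(\ker v,\coker v)$ in the linear case, and a twist of $\Sym^2(\coker v)$ in the symplectic case. We can take for $\delta$ the cocharacter of $\GL(V_1)$ that fixes the image of $v$ and scales a complement. Thus $Y_\F$ is reduced. If moreover $b\neq0$, then the generic fiber of $Y$ is smooth, and $Y$ is normal by Serre's criterion.
\end{proof}

\begin{proposition}\label{prop:image}
The map $S\to\Gamma(Z,\cO_Z)$ factors through $R^\square$. Its image $R$ is $R^\ord$ for $Z=Z^\ord$, and $R^\crys$ for $Z=Z^\crys$. Moreover $Z[1/p]=\Spec R[1/p]$.
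\end{proposition}
\begin{proof}
Consider a point of $X_S$ with values in a finite local $S$-algebra $A'$. The elements $h^{-1}g_ih$ define a homomorphism $\cF\to P(A')$. Its projection to $L$ is $\sigma\mapsto\mu(\psi(\sigma))\phi^{|\sigma|}$, which factors through $G_K$. Its component in $U$ is the cocycle of $\cF$ in $(\fu\otimes A')(\psi)$ with values $u_i$ on the generators. By Lemma \ref{lem:cocycle}, the point lies on $Z^\ord$ if and only if the homomorphism factors through $G_K$. It lies on $Z^\crys$ if and only if, in addition, the cocycle is killed by $\mathrm{val}$.

Applied to the Artinian quotients of the local rings at closed points of $Z$, this gives the factorization through $R^\square$. Passing to the limit, we get the same description of the points with values in $\cO_{E'}$, for $E'/E$ finite. Since $G/P$ is proper, the $\overline E$-points in the image of $Z^\ord$ are exactly the ordinary lifts.

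Let $\psi=\epsilon$, and let $\rho:G_K\to P(\cO_{E'})$ be ordinary. Whether $\rho$ is crystalline depends only on $\rho|_{I_K}$, which factors through $U\rtimes_\mu\mathbb G_m$. This group acts faithfully on $\fu\oplus E'\,d\mu\subset\fg_{E'}$ if $\fu\neq0$, and the case $\fu=0$ is clear. So $\rho$ is crystalline if and only if this extension of $E'$ by $\fu_{E'}(\epsilon)$ is. By the Kummer description of crystalline extensions \cite[Example 3.9]{BlK90}, taken over the completion of $K^{\mathrm{nr}}$, this holds if and only if $\mathrm{val}$ kills the cocycle. Hence the $\overline E$-points in the image of $Z^\crys$ are the ordinary crystalline lifts. The scheme $Z$ is reduced and flat over $\cO$, so $R$ is reduced and flat too. This identifies $R$.

Finally, choose $\sigma\in I_K$ with $\psi(\sigma)^2\neq1$. At a point $(\rho,x)$ of $Z$ with values in an $E$-algebra, the Lie algebra of the parabolic $x$ is the image of $\Ad\rho(\sigma)-\psi(\sigma)^{-1}$. So $\rho$ determines $x$. The map $Z[1/p]\to\Spec R^\square[1/p]$ is thus a proper monomorphism, hence a closed immersion.
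\end{proof}

\subsection{Singularities of the deformation rings}
By Proposition \ref{prop:local}(1), Theorem \ref{thm:geometric} applies to $Z$ with $l=m-d$. So for every $G$, the ring $\Gamma(Z,\cO_Z)$ is Cohen--Macaulay, its canonical module is $H^0(Z,\cA^d)$, and its reduction modulo $\varpi$ is $\Gamma(Z_\F,\cO_{Z_\F})$. By Proposition \ref{prop:image}, it is a finite $R$-subalgebra of $R[1/p]$.

\begin{theorem}\label{thm:crys}
The normalization $\wt R^\crys$ of $R^\crys$ is Cohen--Macaulay, and $\wt R^\crys/\varpi$ is normal. Each local factor of $\wt R^\crys$ is either formally smooth over $\cO$ or not Gorenstein.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:local}(2), the rings of functions on $Z^\crys$ and on $Z^\crys_\F$ are normal. Hence $\wt R^\crys=\Gamma(Z^\crys,\cO_{Z^\crys})$, and the first two assertions follow.

Let $A$ be a local factor, and let $Z_A$ be the corresponding connected component of $Z^\crys$. The line bundle $\cA^d$ on $Z_A$ is globally generated and ample. If $A$ is Gorenstein, then $H^0(Z_A,\cA^d)$ is cyclic, so $\cA^d$ is trivial on $Z_A$. Then $Z_A$ is finite over $A$, and so $Z_A=\Spec A$. By Proposition \ref{prop:local}(2), the flat $\cO$-algebra $A$ then has regular special fiber, and is formally smooth.
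\end{proof}

\begin{theorem}\label{thm:classical}
In the classical cases we have $\Gamma(Z,\cO_Z)=R[\phi]$, and assertions (1)--(4) of Theorem \ref{thm:intro} hold.
\end{theorem}
\begin{proof}
The projection of $h^{-1}g_0h$ to $L$ differs from $\phi$ by a central element of $L(\cO)$. So the equality is Theorem \ref{thm:geometric}(3) with $t=0$. Assertions (1) and (2) follow from it, and (3) follows from Proposition \ref{prop:local}(3).

Under the hypotheses of (4), the fiber of $X_S$ over the closed point of $\Spec S$ is $(G/P)_\F$. All the $u_i$ vanish on it, so it is also the closed fiber of $Z$. It is connected, so $A=R[\phi]$ is local. The maximal ideal $\mathfrak m$ of $A$ is the kernel of the restriction map $A\to\Gamma((G/P)_\F,\cO)=\F$. Consider the maps
$$
H^0((G/P)_\F,\cA^d)\lr H^0(Z,\cA^d)/\mathfrak m\lr H^0((G/P)_\F,\cA^d),
$$
given by pullback and by restriction to the closed fiber. Their composition is the identity. The first map is surjective by Theorem \ref{thm:geometric}(3), so it is an isomorphism. This proves (4).
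\end{proof}

\end{document}
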